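\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\calD}{\mathcal D}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\ul}{\mathrm{uloc}}

\begin{document}

\title{On the global regularity of axisymmetric flows without swirl and without decay at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Euler and Navier--Stokes equations in $\R^3$ for axisymmetric data without swirl that need not decay in any direction. The first theorem provides a unique global solution whenever the initial velocity, vorticity and relative vorticity are bounded. The solution grows at most polynomially in time, uniformly as the viscosity vanishes. The second theorem shows that, for positive viscosity, every such datum with uniformly locally finite energy produces a global smooth solution. These are three-dimensional counterparts of planar theorems of Serfati, Giga--Matsui--Sawada and Zelik. The proof adapts the radial moment method of Egamberganov--Lim (arXiv:2607.27560) to infinite energy.
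\end{abstract}

\section{Introduction}

An incompressible fluid in $\R^3$ with viscosity $\nu\ge0$ obeys
\begin{equation}\label{eq:NS}
\partial_tu+\nabla\cdot(u\otimes u)+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
In cylindrical coordinates $(r,\vartheta,z)$, a field is \textit{axisymmetric without swirl} if
\[
u=u^r(r,z)\mathbf e_r+u^z(r,z)\mathbf e_z .
\]
Its vorticity is then $\bw=\nabla\times u=\omega(r,z)\mathbf e_\vartheta$, and we call $\xi=\omega/r$ the relative vorticity. For solutions of this form,
\begin{align}
\partial_t\bw+u\cdot\nabla\bw-\nu\Delta\bw&=u^r\xi\,\mathbf e_\vartheta,\label{eq:omega}\\
\partial_t\xi+u\cdot\nabla\xi-\nu\Big(\Delta+\frac2r\partial_r\Big)\xi&=0.\label{eq:xi}
\end{align}

Since our velocities do not decay, the pressure has to be specified. Otherwise $u=h(t)\mathbf e_z$ would be a solution for every $h$. Let $N(x)=1/(4\pi|x|)$, and let $\zeta\in C_c^\infty(\R^3)$ equal $1$ near the origin. We make the standard choice
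\begin{equation}\label{eq:pressure}
\nabla p=\nabla\partial_a\partial_b\big[(\zeta N)*(u_au_b)\big]+\big[\nabla\partial_a\partial_b((1-\zeta)N)\big]*(u_au_b),
\end{equation}
with summation over $a,b$. The second kernel is $O((1+|x|)^{-4})$, and the right-hand side does not depend on $\zeta$. By a \textit{solution} we always mean a distributional solution of \eqref{eq:NS} and \eqref{eq:pressure}.

\subsection{Main results}

We begin with a theorem that covers the Euler and Navier--Stokes equations together.

\begin{thm}\label{thm:main}
Let $\nu\ge0$, and let $u_0$ be divergence-free and axisymmetric without swirl, with
\[
A:=\max\big\{\nrm{u_0}_{L^\infty},\ \nrm{\omega_0}_{L^\infty},\ \nrm{\omega_0/r}_{L^\infty},\ \nu\big\}<\infty .
\]
Then there is a solution on $[0,\infty)\times\R^3$, axisymmetric without swirl, such that for all $t\ge0$,
\begin{equation}\label{eq:main}
\nrm{u(t)}_{L^\infty}\le CA(1+At)^{25},\qquad \nrm{\omega(t)}_{L^\infty}\le CA(1+At)^{26},\qquad \nrm{\omega(t)/r}_{L^\infty}\le CA,
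\end{equation}
where $C$ is an absolute constant. It is the only solution with datum $u_0$ whose velocity and vorticity are bounded on $[0,T]\times\R^3$ for every $T>0$.
\end{thm}

When $\nu>0$, nothing has to be assumed about the vorticity. We write $\nrm{u}_{L^2_\ul}=\sup_{x}\nrm{u}_{L^2(B(x,1))}$.

\begin{thm}\label{thm:NS}
Let $\nu>0$, and let $u_0\in L^2_\ul(\R^3)$ be divergence-free and axisymmetric without swirl. Then there is a solution $u\in C^\infty((0,\infty)\times\R^3)$, axisymmetric without swirl, such that $\sup_{0<t<1}\nrm{u(t)}_{L^2_\ul}<\infty$ and $u(t)\to u_0$ in $L^2_{\rm loc}$ as $t\to0$. For every $t_0>0$,
\begin{equation}\label{eq:NSbound}
\nrm{u(t)}_{L^\infty}\le C(\nu,t_0,u_0)(1+t)^{25},\qquad t\ge t_0 .
\end{equation}
If $u_0\in L^\infty(\R^3)$, then the unique mild solution is global and satisfies \eqref{eq:NSbound} with $t_0=0$.
\end{thm}

\begin{remark}
As $\bw_0$ vanishes on the axis, $A$ is finite whenever $u_0\in W^{2,\infty}$. For $\nu=0$, the hypothesis on $\omega_0/r$ cannot simply be dropped, because of the swirl-free $C^{1,\alpha}$ singularities of \cite{Elg,SWZZ}. For smooth blow-up in the presence of swirl, see \cite{Swirl}.
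\end{remark}

\begin{remark}
We do not expect the exponents in \eqref{eq:main} to be sharp. Some power of $t$ is needed, since the Euler solutions of \cite{DJMW} belong to our class and satisfy $\nrm{\omega(t)}_{L^\infty}\simeq t^{4/3}$. We make no uniqueness claim for unbounded data in Theorem \ref{thm:NS}.
\end{remark}

\subsection{Literature review}

\subsubsection{Axisymmetric solutions with decay}

Global regularity without swirl goes back to Ukhovskii--Yudovich \cite{UY} and Ladyzhenskaya \cite{Lad}. Danchin \cite{Dan} treated the Euler equations with $\omega_0\in L^{3,1}\cap L^\infty$ and $\omega_0/r\in L^{3,1}$. Gallay--\v Sver\'ak \cite{GS} treated the Navier--Stokes equations with $\omega_0\in L^1(dr\,dz)$.

Childress \cite{Chi} predicted that the vorticity of an Euler flow can grow like $t^{4/3}$ and no faster. The velocity estimate of Feng--\v Sver\'ak \cite{FS} gives the bound $t^2$, and Lim--Jeong \cite{LJ} reached $t^{4/3}$ by bringing in the energy. Their assumption of compact support was relaxed by Shao--Wei--Zhang \cite{SWZ} and Egamberganov--Yao \cite{EY}; see \cite{Eg} for unbounded relative vorticity. Del Pino--Juneman--Musso--Wei \cite{DJMW} recently showed that the rate is attained. Egamberganov--Lim \cite{EL} combined a Feng--\v Sver\'ak-type estimate with radial moments to prove global wellposedness for bi-rotational flows in dimensions four to six. Each of these upper bounds uses the total energy or an integral norm of the vorticity. For our data, these quantities are in general infinite.

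\subsubsection{Solutions without decay}

In the plane, Serfati \cite{Ser} solved the Euler equations globally for bounded velocity and vorticity, and Giga--Matsui--Sawada \cite{GMS} solved the Navier--Stokes equations for bounded velocity. Zelik \cite{Zel} obtained the first polynomial bound on the velocity. A linear bound is proved in Gallay's survey \cite{Gal}. These arguments rest on the fact that the vorticity maximum does not increase, which fails under vortex stretching.

In three dimensions, bounded data give mild solutions for a short time \cite{GIM,KNSS}. Lemari\'e-Rieusset \cite{LR} constructed weak solutions for data in $L^2_\ul$, which are global if the local energy of the datum tends to zero at infinity. Kwon--Tsai \cite{KT} replaced this condition by decay of the local oscillation. The closest result for swirl-free flows is that of Fern\'andez-Dalgo--Lemari\'e-Rieusset \cite{FL}. They obtain global regular solutions in weighted $L^2$ spaces, which do not contain general bounded fields. Interior regularity of viscous swirl-free flows is also known \cite{Kang}, but it does not prevent the velocity from becoming unbounded at spatial infinity. To our knowledge, global existence in Theorems \ref{thm:main} and \ref{thm:NS} was open even for smooth data with all derivatives bounded.

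\subsection{Key ideas}

We follow the three steps of \cite{EL}: transport of the relative vorticity, a velocity estimate, and a moment inequality closed by the energy. Each step is localized, and a fourth is added.

\subsubsection{A dipole with an unlimited supply of energy}

The following heuristic shows the difficulty. A Childress dipole of width $a$ at distance $R$ from the axis has vorticity $R$, speed $Ra$ and energy $\mathcal E\sim R^3a^4$. Thus $\dot R\sim(R\mathcal E)^{1/4}$, and constant energy gives $R\sim t^{4/3}$. A bounded velocity field, however, has energy of order $R^3$ within reach of the dipole. If the dipole could collect all of it, then $\dot R\sim R$. This is the borderline with finite-time blow-up, which for finite energy appears only in dimension six. A direct localization of the known estimates therefore gives at best an exponential bound. We show that only a small fraction of the available energy can be collected.

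\subsubsection{The relative vorticity and the velocity estimate}

Let $U$ be the velocity maximum up to time $T$, and let $\ell$ be slightly larger than $TU$. The maximum principle gives $|\omega|\lesssim\min\{r,\ell\}$. As in \cite{Zel,Gal}, a ball of radius $\ell$ holds energy $O(\ell^3)$. A local form of the estimates in \cite{LJ,SWZ} then gives $U^4\lesssim\ell\mathcal E$, where $\mathcal E$ is the largest energy in a thin tube around a circular arc.

\subsubsection{Radial moments}

The moments in \cite{EY,EL} are infinite here. We keep only the part created by stretching, and apply the H\"older argument of those papers to it. For normalized data this gives
\[
\int_{B(x_0,\ell)}\big(r|\xi|-1\big)_+^{3/2}\,dx\lesssim T^{3/2}\ell^{5/2}.
\]
The right-hand side is much smaller than the volume of the ball, because $\xi$ is initially small away from the axis.

\subsubsection{The excess energy}

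The new step is to cut space into cells of side $K\ll\ell$, and to follow only the energy of those cells whose energy density exceeds a threshold. Exchanges between two such cells almost cancel. In the other cells, bounded vorticity moves energy too slowly to matter, and the effect of stretched vorticity is controlled by the moment above. The outcome is $\mathcal E\lesssim T^{3/2}\ell^{3-3/14}$, which breaks the borderline scaling.

\subsection{Organization}

Section \ref{sec:BS} contains local versions of the Biot--Savart law and of the energy identity. Section \ref{sec:lwp} recalls the local theory and proves uniqueness. Section \ref{sec:gwp}, the main part of the paper, proves Theorem \ref{thm:main}. Section \ref{sec:uloc} deduces Theorem \ref{thm:NS}.

We write $\jb x=(1+|x|^2)^{1/2}$, and $[h]_S$ for the average of $h$ over $S$. Implicit constants are absolute unless stated otherwise. A \textit{regular solution} on a compact time interval is a smooth solution, axisymmetric without swirl, that is bounded together with each of its derivatives.

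\section{The Biot--Savart law and the pressure}\label{sec:BS}

For a point $x$ with coordinates $(r,\vartheta,z)$, let $D(x,\rho)$ be the disc of radius $\rho$ about $(r,z)$ in the meridional half-plane, with its two-dimensional Lebesgue measure. If $h\ge0$ does not depend on $\vartheta$ and $r\ge2\rho$, then
\begin{equation}\label{eq:disc}
[h]_{B(x,\rho)}\lesssim[h]_{D(x,\rho)}\lesssim[h]_{B(x,2\rho)} .
\end{equation}
Indeed, $B(x,\rho)$ lies in $D(x,\rho)$ rotated through angles $O(\rho/r)$, and $D(x,\rho)$ rotated through angles at most $\rho/r$ lies in $B(x,2\rho)$.

\begin{prop}\label{prop:BS}
Let $u$ be divergence-free, with $u,\bw\in L^\infty$. For $\delta>0$ and $2\le q<\infty$,
\begin{align}
|u(x)|&\lesssim[|u|]_{B(x,\delta)}+\int_{B(x,\delta)}\frac{|\bw(y)|}{|x-y|^2}\,dy,\label{eq:BS3}\\
\nrm{\nabla u}_{L^q(B(x,2))}&\lesssim q\big(\nrm{u}_{L^\infty}+\nrm{\bw}_{L^\infty}\big).\label{eq:CZ}
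\end{align}
If $u$ is axisymmetric without swirl and $r\ge2\delta$, then
\begin{equation}\label{eq:BS2}
|u(x)|\lesssim[|u|]_{D(x,\delta)}+\iint_{D(x,\delta)}\frac{|\omega(\bar r,\bar z)|}{|(r,z)-(\bar r,\bar z)|}\,d\bar r\,d\bar z .
\end{equation}
\end{prop}

\begin{proof}
Let $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$ be a nonnegative radial mollifier supported in $B(0,\delta)$, and put $N_\delta=N-N*\eta_\delta$. By Newton's theorem, $N_\delta$ vanishes outside $B(0,\delta)$ and $|\nabla N_\delta(x)|\lesssim|x|^{-2}$. Since $-\Delta u=\nabla\times\bw$,
\[
u=\eta_\delta*u+\nabla\times(N_\delta*\bw).
\]
This gives \eqref{eq:BS3}. With $\delta=1$, the Calder\'on--Zygmund inequality gives \eqref{eq:CZ}.

If $r\ge2\delta$ and $y\in B(x,\delta)$ has coordinates $(\bar r,\bar\vartheta,\bar z)$ with $|\bar\vartheta-\vartheta|\le\pi$, then $\bar r\simeq r$ and
\[
|x-y|^2\simeq|(r,z)-(\bar r,\bar z)|^2+r^2(\vartheta-\bar\vartheta)^2 .
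\]
Integrating in $\bar\vartheta$ in \eqref{eq:BS3} and using \eqref{eq:disc}, we obtain \eqref{eq:BS2}.
\end{proof}

Next we write the energy identity as an exchange between cells. Fix $0\le\theta\in C_c^\infty((-1,1)^3)$ with $\sum_{j\in\Z^3}\theta(\cdot-j)=1$. For $K\ge1$ and $j\in\Z^3$, set
\[
\theta_j(x)=\theta(x/K-j),\qquad E_j=K^{-3}\int\theta_j|u|^2\,dx,\qquad p_j=(-\Delta)^{-1}\partial_a\partial_b(\theta_ju_au_b).
\]
The support of $\theta_j$, which we call a cell, lies in $B(Kj,2K)$, and $\int\theta_j=K^3$. By linearity, \eqref{eq:pressure} says that $\nabla p=\sum_i\nabla p_i$. Splitting the pressure into near and far parts in this way is standard; see \cite{LR}.

\begin{prop}\label{prop:cells}
Let $u$ be a regular solution with $0<\nu\le1$. Then
\begin{equation}\label{eq:cells}
\frac{d}{dt}E_j+2\nu K^{-3}\int\theta_j|\nabla u|^2\,dx=\sum_iG_{ij},
\end{equation}
where $\sum_jG_{ij}=0$ for every $i$, and
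\begin{align}
|G_{ij}|&\lesssim K^{-1}[|u|^3]_{B(Kj,10K)}+K^{-2}E_i&&\text{if }|i-j|\le8,\label{eq:near}\\
|G_{ij}|&\lesssim K^{-1}|i-j|^{-4}E_iE_j^{1/2}&&\text{if }|i-j|>8.\label{eq:far}
\end{align}
\end{prop}

\begin{proof}
Testing \eqref{eq:NS} with $2K^{-3}\theta_ju$ gives \eqref{eq:cells} with
\[
G_{ij}=K^{-3}\int\Big((\theta_i|u|^2+2p_i)\,u\cdot\nabla\theta_j+\nu\theta_i|u|^2\Delta\theta_j\Big)dx .
\]
Estimate \eqref{eq:near} follows from $\nrm{p_i}_{L^{3/2}}\lesssim\nrm{\theta_i|u|^2}_{L^{3/2}}$ and H\"older's inequality. If $|i-j|>8$, then $G_{ij}=-2K^{-3}\int\theta_ju\cdot\nabla p_i$, and $|\nabla p_i|\lesssim K^{-1}|i-j|^{-4}E_i$ on the support of $\theta_j$. This gives \eqref{eq:far}.

Finally, fix $i$ and sum over $|j|\le J$. The gradient of $\sum_{|j|\le J}\theta_j$ is bounded and supported in a shell of volume $O(J^2)$. For large $J$, we have $\theta_i=0$ and $p_i=O(J^{-3})$ on this shell. So the sum tends to zero.
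\end{proof}

It is convenient to use energies that vary slowly from cell to cell. Let $\phi_m=c\,2^{-|m|}$, with $c$ chosen so that $\sum_{m\in\Z^3}\phi_m=1$, and put $e_j=\sum_m\phi_mE_{j+m}$. Then
\begin{equation}\label{eq:harnack}
e_{j+m}\le2^{|m|}e_j,\qquad E_j\lesssim e_j,\qquad[|u|^2]_{B(Kj,40K)}\lesssim e_j .
\end{equation}
If $|u|\le U$ with $U\ge1$, then $E_j\le U^2$, and \eqref{eq:near}--\eqref{eq:harnack} give the crude bound
\begin{equation}\label{eq:crude}
|G_{ij}|\lesssim K^{-1}U\jb{i-j}^{-4}e_i\qquad\text{for all }i,j .
\end{equation}

\section{Local wellposedness and uniqueness}\label{sec:lwp}

For $\nu>0$, a mild solution is a solution of
\[
u(t)=e^{\nu t\Delta}u_0-\int_0^te^{\nu(t-s)\Delta}\,\mathbb P\nabla\cdot(u\otimes u)(s)\,ds ,
\]
where $\mathbb P$ is the Leray projection. We use the following standard result; see \cite{GIM} and \cite[Section 4]{KNSS}.

\begin{prop}\label{prop:lwp}
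Let $\nu>0$, and let $u_0\in L^\infty(\R^3)$ be divergence-free. There is a unique maximal mild solution on some interval $[0,T^*)$, bounded on $[0,T]\times\R^3$ for each $T<T^*$. It satisfies \eqref{eq:NS} and \eqref{eq:pressure}. If $T^*<\infty$, then $\nrm{u(t)}_{L^\infty}\to\infty$ as $t\to T^*$.

For $0<t_0<T<T^*$, each derivative of $u$ is bounded on $[t_0,T]\times\R^3$ in terms of $\nu$, $t_0$, $T$ and $\nrm{u}_{L^\infty([0,T]\times\R^3)}$. If all derivatives of $u_0$ are bounded, then those of $u$ are bounded on $[0,T]\times\R^3$.
\end{prop}

A field is axisymmetric without swirl exactly when it is equivariant under the orthogonal maps that fix the $z$-axis pointwise. Mild solutions preserve this property by uniqueness, and so does convolution with $\eta_\delta$.

The next proposition is a uniformly local version of Yudovich's argument \cite{Yud}. It uses no symmetry.

\begin{prop}\label{prop:unique}
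Let $\nu\ge0$. Two solutions on $[0,T]\times\R^3$ with the same datum coincide if their velocities and vorticities are bounded.
\end{prop}

\begin{proof}
Here constants may depend on the solutions $u,v$, but not on $q\ge2$. Take $K=1$, and put $w=u-v$ and $W(t)=\sup_j\int\theta_j|w(t)|^2$. Then
\[
\partial_tw+v\cdot\nabla w+w\cdot\nabla u+\sum_i\nabla\pi_i=\nu\Delta w,\qquad \pi_i=(-\Delta)^{-1}\partial_a\partial_b\big(\theta_i(w_au_b+v_aw_b)\big).
\]
By \eqref{eq:CZ}, $w\in L^\infty_tH^1_{\rm loc}$ and $\partial_tw\in L^\infty_tH^{-1}_{\rm loc}$, so we may test with $\theta_jw$. We have $\nrm{\pi_i}_{L^2}\lesssim W^{1/2}$. If $|i-j|>8$, we also have $|\nabla\pi_i|\lesssim|i-j|^{-4}W^{1/2}$ on the support of $\theta_j$. Hence the pressure, transport and viscous terms contribute at most $CW$. Since $w$ is bounded, H\"older's inequality and \eqref{eq:CZ} give $\int\theta_j|w|^2|\nabla u|\lesssim qW^{1-1/q}$. As $W$ is bounded, we arrive at
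\[
W(t)\le Cq\int_0^tW(s)^{1-1/q}\,ds ,
\]
and therefore $W(t)\le(Ct)^q$. Letting $q\to\infty$ shows that $W=0$ for $t<1/C$. We repeat the argument to reach time $T$.
\end{proof}

\section{Global wellposedness for bounded data}\label{sec:gwp}

Until Proposition \ref{prop:global}, we fix $T\ge1$ and a regular solution on $[0,T']$, where $T'\le T$. We assume that
\begin{equation}\label{eq:normal}
0<\nu\le1,\qquad|u_0|\le1,\qquad|\omega_0|\le1,\qquad|\xi_0|\le1 .
\end{equation}
Set
\begin{equation}\label{eq:ell}
U=\max\big\{1,\nrm{u}_{L^\infty([0,T']\times\R^3)}\big\},\qquad\ell=TU\log(3+TU).
\end{equation}
Then $\ell\ge TU\ge1$ and
\begin{equation}\label{eq:rates}
\frac U\ell+\frac\nu{\ell^2}+\frac{U\log(2\ell)}\ell\lesssim\frac1T .
\end{equation}
All the estimates below hold for every $t\in[0,T']$. The part of the vorticity created by stretching is measured by
\[
f=(|\omega|-1)_+=(r|\xi|-1)_+ ,
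\]
which vanishes at $t=0$.

\subsection{Velocity bounds}

\begin{lem}\label{lem:max}
We have $|\xi|\le1$, $|\omega|\le1+TU$ and $|\omega|\le2\min\{r,\ell\}$. Moreover,
\begin{equation}\label{eq:locenergy}
\sup_{x_0}\int_{B(x_0,\ell)}|u|^2\,dx\lesssim\ell^3 .
\end{equation}
\end{lem}

\begin{proof}
The operator $\Delta+\frac2r\partial_r$ is the Laplacian of $\R^5$ acting on axisymmetric functions. So \eqref{eq:xi} is a heat equation with bounded drift for the bounded smooth function $\xi$, and the maximum principle gives $|\xi|\le1$. The right-hand side of \eqref{eq:omega} is then at most $U$ in absolute value. Applying the maximum principle to $\bw\cdot\mathbf e$ for each constant unit vector $\mathbf e$, we get $|\omega|\le1+TU\le2\ell$. Also $|\omega|=r|\xi|\le r$.

For \eqref{eq:locenergy}, take $K=\ell$ in \eqref{eq:cells}. By \eqref{eq:crude} and \eqref{eq:rates},
\[
\sup_jE_j(t)\le1+\frac CT\int_0^t\sup_jE_j(s)\,ds ,
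\]
and Gr\"onwall's inequality gives $\sup_jE_j\lesssim1$.
\end{proof}

For a point $x$, consider the circle obtained by rotating $x$ about the axis. Let $\gamma_x$ consist of the points of this circle within arc length $\ell$ of $x$, and let $S_x$ be the $\sqrt\ell$-neighborhood of $\gamma_x$. The following bound plays the role of the Feng--\v Sver\'ak-type estimate in \cite{EL}.

\begin{prop}\label{prop:velocity}
For every $x\in\R^3$ and $0<V\le\ell$,
\[
|u(x)|\lesssim V+\frac1V\Big(\ell\int_{S_x}|u|^2\,dy\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
Choose $\delta>0$ so that $\delta m=V$, where $m=\min\{r+\delta,\ell\}$. Then $\delta\le\sqrt\ell$, because otherwise $\delta m>\ell$. On $B(x,\delta)$ we have $|\omega|\le2m$, so the second term in \eqref{eq:BS3} is $O(V)$.

There are at least $c\,m/\delta$ disjoint balls of radius $\delta$ centered on $\gamma_x$. Indeed, one ball is enough if $m\le10\delta$, and otherwise $\gamma_x$ has length $\min\{2\ell,2\pi r\}\gtrsim m$. These balls lie in $S_x$, and by symmetry they all carry the same energy. Therefore
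\[
[|u|^2]_{B(x,\delta)}\lesssim\frac1{\delta^2m}\int_{S_x}|u|^2=\frac m{V^2}\int_{S_x}|u|^2\le\frac\ell{V^2}\int_{S_x}|u|^2 ,
\]
which bounds the first term in \eqref{eq:BS3}.
\end{proof}

To control the energy flux, we also need a bound on $|u|^3$. It has to be linear in $f^{3/2}$, and this is possible because the flow is essentially two-dimensional away from the axis.

\begin{lem}\label{lem:cubic}
Let $x_0$ be at distance $r_0$ from the axis, let $\rho\ge1$, and put $a^2=[|u|^2]_{B(x_0,4\rho)}$ and $y=[f^{3/2}]_{B(x_0,4\rho)}$. Then
\[
[|u|^3]_{B(x_0,\rho)}\lesssim a^3+\rho^{1/2}a^{5/2}+\rho^{3/2}a^{3/2}y+\rho^6\,\mathbf 1_{\{r_0<4\rho\}} .
\]
\end{lem}

\begin{proof}
If $r_0<4\rho$, then $|\omega|\le6\rho$ on $B(x_0,2\rho)$. So \eqref{eq:BS3} with $\delta=\rho$ gives $|u|\lesssim a+\rho^2$ on $B(x_0,\rho)$, which is enough.

Let $r_0\ge4\rho$. We may assume $a>0$. Take $\delta=\kappa\rho$ with $0<\kappa\le1$. Since $|\omega|\le1+f$, estimate \eqref{eq:BS2} gives $|u|\lesssim\delta+v$ on $D(x_0,\rho)$, where
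\[
v=\big(\delta^{-2}\mathbf 1_{\{|\cdot|<\delta\}}\big)*|u|+\big(|\cdot|^{-1}\mathbf 1_{\{|\cdot|<\delta\}}\big)*f
\]
and the convolutions are planar. At each point, either $|u|\lesssim\delta$ or $|u|\lesssim v$. Hence $|u|^3\lesssim\delta|u|^2+v^3$. The first kernel has $L^{6/5}$ norm $C\delta^{-1/3}$, and the second has $L^{3/2}$ norm $C\delta^{1/3}$. By Young's inequality,
\[
\nrm{v}_{L^3(D(x_0,\rho))}\lesssim\delta^{-1/3}\nrm{u}_{L^2(D(x_0,2\rho))}+\delta^{1/3}\nrm{f}_{L^{3/2}(D(x_0,2\rho))}.
\]
Passing between discs and balls by \eqref{eq:disc}, we obtain
\[
[|u|^3]_{B(x_0,\rho)}\lesssim\kappa\rho a^2+\kappa^{-1}a^3+\kappa\rho^3y^2 .
\]
Now choose $\kappa=\min\{1,\,(a/\rho)^{1/2},\,(a/\rho)^{3/2}y^{-1}\}$, omitting the last entry if $y=0$.
\end{proof}

\subsection{Radial moments}

\begin{lem}\label{lem:moment}
We have
\[
\sup_{x_0}\int_{B(x_0,\ell)}f^{3/2}\,dx\lesssim T^{3/2}\ell^{5/2}.
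\]
\end{lem}

\begin{proof}
Let $z_0$ be the axial coordinate of $x_0$, and consider the weights
\[
\psi(x)=\exp\big(-\jb{(x-x_0)/\ell}\big),\qquad\Psi(z)=\exp\big(-\jb{(z-z_0)/\ell}\big).
\]
Then $\psi\le\Psi$. By \eqref{eq:rates}, both weights satisfy $|u\cdot\nabla h|+\nu|\Delta h|\lesssim h/T$.

We first bound the relative vorticity. By \eqref{eq:xi} and convexity,
\[
(\partial_t+u\cdot\nabla)\xi^6\le\nu\Big(\Delta+\frac2r\partial_r\Big)\xi^6 .
\]
We may integrate this against $\Psi$, because $\xi=\omega/r$ and its derivatives are $O(1/r)$ as $r\to\infty$. The last term has a good sign:
\[
\int\Psi\,\frac2r\partial_r\xi^6\,dx=-4\pi\int_\R\Psi\,\xi^6\big|_{r=0}\,dz\le0 .
\]
Thus $\frac d{dt}\int\Psi\xi^6\lesssim T^{-1}\int\Psi\xi^6$. By \eqref{eq:normal}, $|\xi_0|\le\min\{1,1/r\}$, and so
\begin{equation}\label{eq:xi6}
\int\psi\,\xi^6\,dx\le\int\Psi\xi^6\,dx\lesssim\int\Psi\xi_0^6\,dx\lesssim\ell .
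\end{equation}

Next, $f^{3/2}=(|\bw|-1)_+^{3/2}$ is a convex $C^1$ function of $\bw$, with gradient of size $\frac32f^{1/2}$. So \eqref{eq:omega} implies, in distributions,
\[
(\partial_t+u\cdot\nabla-\nu\Delta)f^{3/2}\le\tfrac32|u||\xi|f^{1/2}.
\]
Let $Y=\int\psi f^{3/2}\,dx$. Summing \eqref{eq:locenergy} over a cover of $\R^3$ by balls of radius $\ell$ gives $\int\psi|u|^2\lesssim\ell^3$. H\"older's inequality and \eqref{eq:xi6} now yield
\[
\frac{dY}{dt}\lesssim\frac YT+\Big(\int\psi|u|^2\Big)^{1/2}\Big(\int\psi\,\xi^6\Big)^{1/6}Y^{1/3}\lesssim\frac YT+\ell^{5/3}Y^{1/3}.
\]
Since $Y(0)=0$, we conclude that $Y^{2/3}\lesssim T\ell^{5/3}$.
\end{proof}

\subsection{The excess energy}

In this subsection we assume $\ell\ge T^9$. We choose the threshold $\lambda$, the cell size $K$ and the ratio $n$ as
\begin{equation}\label{eq:param}
\lambda=T^{-2}\ell^{2/7},\qquad K=T^2\lambda^{1/2}=T\ell^{1/7},\qquad n=\ell/K .
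\end{equation}
Then $\lambda\ge1$, $1\le K\le\sqrt\ell$ and $1\le n\le\ell$. For $s\ge0$, define
\[
g(s)=\frac{s^{3/4}}{s^{3/4}+\lambda^{3/4}},\qquad\beta(s)=\int_0^sg(s')\,ds' .
\]
The function $g$ is increasing, and $\beta(s)\simeq sg(s)$. In particular $\beta(s)\simeq s$ for $s\ge\lambda$. We also have
\[
g(s)\le(s/\lambda)^{3/4},\qquad1-g(s)\le(\lambda/s)^{3/4}.
\]

Fix $j_0\in\Z^3$, and let $\chi_j=\jb{(j-j_0)/n}^{-4}$. The \textit{excess energy} near $Kj_0$ is $K^3\calD$, where
\[
\calD(t)=\sum_j\chi_j\,\beta(e_j(t)).
\]
We abbreviate $g_j=g(e_j)$ and $\beta_j=\beta(e_j)$, and set
\[
\mu_{ij}=\min\{g_i+g_j,\ (1-g_i)+(1-g_j)\}.
\]
This factor is small when both cells are far below the threshold, and also when both are far above it. The next lemma collects the elementary inequalities that we need.

\begin{lem}\label{lem:weights}
For all $i,j,m\in\Z^3$, we have
\begin{gather}
\sum_j\frac{|\chi_j-\chi_i|}{\jb{i-j}^4}\lesssim\frac{\log(2n)}n\chi_i,\qquad\sum_j\frac{\chi_j}{\jb{i-j}^4}\lesssim\chi_i,\qquad\chi_{j+m}\lesssim\jb m^4\chi_j,\label{eq:chi}\\
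g_{i+m}\le2^{3|m|/4}g_i,\qquad|g_{j+m}-g_{i+m}|\le2^{3|m|/4}\mu_{ij},\label{eq:g}\\
\mu_{ij}\,e_ie_j^{1/2}\lesssim\lambda^{1/2}(\beta_i+\beta_j).\label{eq:mufar}
\end{gather}
If $|i-j|\le8$ and $0\le\alpha\le3/4$, then
\begin{equation}\label{eq:munear}
\mu_{ij}\,e_j^{1+\alpha}\lesssim\lambda^\alpha\beta_j,\qquad\mu_{ij}\,e_j^{3/4}\lesssim\lambda^{3/4}.
\end{equation}
\end{lem}

\begin{proof}
Put $M=\max\{n,|i-j_0|\}$, so that $\chi_i\simeq(n/M)^4$. If $|j-i|\le M/2$, then $|\chi_j-\chi_i|\lesssim\chi_i|i-j|/M$. These $j$ contribute $O(\chi_iM^{-1}\log(2M))$ to the first sum in \eqref{eq:chi}. Since $\sum_j\chi_j\lesssim n^3$, the other $j$ contribute $O(\chi_i/M+n^3/M^4)=O(\chi_i/n)$. This proves the first bound in \eqref{eq:chi}, which implies the second. The third follows from $\jb{x}\lesssim\jb{x+y}\jb y$ and $n\ge1$.

For $\kappa\ge1$ we have $g(\kappa s)\le\kappa^{3/4}g(s)$ and $1-g(s/\kappa)\le\kappa^{3/4}(1-g(s))$. By \eqref{eq:harnack}, it follows that
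\[
g_{i+m}\le2^{3|m|/4}g_i,\qquad1-g_{i+m}\le2^{3|m|/4}(1-g_i).
\]
Two numbers $a,b\in[0,1]$ satisfy $|a-b|\le\min\{a+b,(1-a)+(1-b)\}$, so \eqref{eq:g} holds.

For \eqref{eq:mufar}, let $s_-\le s_+$ be the two numbers $e_i,e_j$. Then $e_ie_j^{1/2}\le s_+s_-^{1/2}$. If $s_-\le\lambda$, we use $\mu_{ij}\le2g(s_+)$. If $s_->\lambda$, we use $\mu_{ij}\le2(\lambda/s_-)^{1/2}$ and $s_+\simeq\beta(s_+)$. In both cases $\mu_{ij}s_+s_-^{1/2}\lesssim\lambda^{1/2}\beta(s_+)$.

Finally, if $|i-j|\le8$, then $e_i\simeq e_j$, and hence $\mu_{ij}\lesssim\min\{g_j,(\lambda/e_j)^{3/4}\}$. We obtain \eqref{eq:munear} by using the first entry when $e_j\le\lambda$ and the second when $e_j>\lambda$.
\end{proof}

\begin{prop}\label{prop:excess}
If $\ell\ge T^9$, then $K^3\calD\lesssim T^{3/2}\ell^{39/14}$, uniformly in $j_0$.
\end{prop}

\begin{proof}
The derivatives of the $E_j$ are uniformly bounded and $\chi$ is summable, so we can differentiate term by term:
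\[
\frac{d\calD}{dt}=\sum_jb_j\frac{dE_j}{dt},\qquad b_j:=\sum_m\phi_m\chi_{j+m}g_{j+m}\ge0 .
\]
We insert \eqref{eq:cells}, drop the dissipation and use $\sum_jG_{ij}=0$. All the sums converge absolutely by \eqref{eq:crude}, and we get
\[
\frac{d\calD}{dt}\le\sum_{i,j}(b_j-b_i)G_{ij}.
\]
By \eqref{eq:chi} and \eqref{eq:g},
\begin{align*}
|b_j-b_i|&\le\sum_m\phi_m\Big(\chi_{j+m}|g_{j+m}-g_{i+m}|+g_{i+m}|\chi_{j+m}-\chi_{i+m}|\Big)\\
&\lesssim\chi_j\mu_{ij}+g_i\sum_m2^{-|m|/4}|\chi_{j+m}-\chi_{i+m}| .
\end{align*}
Therefore $\frac{d}{dt}\calD\lesssim I_1+I_2+I_3$, where
\begin{gather*}
I_1=\sum_{i,j,m}2^{-|m|/4}g_i\,|\chi_{j+m}-\chi_{i+m}|\,|G_{ij}|,\\
I_2=\sum_{|i-j|>8}\chi_j\mu_{ij}|G_{ij}|,\qquad I_3=\sum_{|i-j|\le8}\chi_j\mu_{ij}|G_{ij}| .
\end{gather*}

For $I_1$ we use the crude bound \eqref{eq:crude}. Summing first in $j$ and then in $m$ by \eqref{eq:chi}, and recalling that $Kn=\ell$ and \eqref{eq:rates}, we find
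\[
I_1\lesssim\frac{U\log(2n)}{Kn}\sum_i\chi_ig_ie_i\lesssim\frac\calD T .
\]

For $I_2$ we use \eqref{eq:far}, \eqref{eq:mufar} and \eqref{eq:chi}:
\[
I_2\lesssim\frac{\lambda^{1/2}}K\sum_{i,j}\frac{\chi_j(\beta_i+\beta_j)}{\jb{i-j}^4}\lesssim\frac{\lambda^{1/2}}K\calD=\frac\calD{T^2}.
\]

For $I_3$, let $y_j=[f^{3/2}]_{B(Kj,40K)}$, and let $\mathcal A=\{j:j_1^2+j_2^2<40^2\}$ index the cells near the axis. We combine \eqref{eq:near} and \eqref{eq:harnack} with Lemma \ref{lem:cubic} for $\rho=10K$. For $|i-j|\le8$, this gives
\[
|G_{ij}|\lesssim K^{-1}e_j^{3/2}+K^{-1/2}e_j^{5/4}+K^{-2}e_j+K^{1/2}e_j^{3/4}y_j+K^5\,\mathbf 1_{\mathcal A}(j).
\]
By \eqref{eq:munear} and $\mu_{ij}\le1$,
\[
I_3\lesssim\Big(\frac{\lambda^{1/2}}K+\frac{\lambda^{1/4}}{K^{1/2}}+\frac1{K^2}\Big)\calD+K^{1/2}\lambda^{3/4}\sum_j\chi_jy_j+K^5\sum_{j\in\mathcal A}\chi_j .
\]
The coefficient of $\calD$ is at most $3/T$ by \eqref{eq:param}. The set $\mathcal A$ is a union of boundedly many lattice lines, so $\sum_{\mathcal A}\chi_j\lesssim n$. Covering $\R^3$ by balls of radius $\ell$ and applying Lemma \ref{lem:moment}, we also have
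\[
K^3\sum_j\chi_jy_j\lesssim\int\jb{(x-Kj_0)/\ell}^{-4}f^{3/2}\,dx\lesssim T^{3/2}\ell^{5/2}.
\]

Adding the three estimates, we obtain
\[
\frac d{dt}(K^3\calD)\lesssim\frac{K^3\calD}T+K^{1/2}\lambda^{3/4}T^{3/2}\ell^{5/2}+K^7\ell=\frac{K^3\calD}T+T^{1/2}\ell^{39/14}+T^7\ell^2 .
\]
The last term is at most the preceding one, because $T^{13/2}\le\ell^{13/18}\le\ell^{11/14}$. At $t=0$ we have $e_j\le1$, so that $\beta_j\le\lambda^{-3/4}$ and
\[
K^3\calD(0)\lesssim\ell^3\lambda^{-3/4}=T^{3/2}\ell^{39/14}.
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Proof of the first theorem}

We can now close the estimate for smooth viscous flows.

\begin{prop}\label{prop:global}
In the setting of Theorem \ref{thm:main}, suppose that $\nu>0$ and that $u_0$ is smooth with all derivatives bounded. Then the mild solution is global and satisfies \eqref{eq:main}.
\end{prop}

\begin{proof}
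Replacing $u$ by $A^{-1}u(t/A,x)$ and $\nu$ by $\nu/A$, we may assume \eqref{eq:normal}. Let $T'<T^*$ and $T=\max\{1,T'\}$, and define $U$ and $\ell$ by \eqref{eq:ell}. We claim that
\begin{equation}\label{eq:claim}
TU\lesssim T^{26}.
\end{equation}
This is clear if $\ell<T^9$, so assume $\ell\ge T^9$.

Fix $t\le T'$ and $x\in\R^3$, and choose $j_0$ with $|x-Kj_0|\le K$. Let $\mathcal J$ index the cells that meet $S_x$. Since $K\le\sqrt\ell$, these cells lie within distance $5\sqrt\ell$ of the arc $\gamma_x$, whose length is at most $2\ell$. Hence $K^3\,\#\mathcal J\lesssim\ell^2$, and $\chi_j\gtrsim1$ for $j\in\mathcal J$. We have $E_j\lesssim e_j\lesssim\lambda+\beta_j$, so Proposition \ref{prop:excess} gives
\[
\int_{S_x}|u|^2\,dy\le K^3\sum_{j\in\mathcal J}E_j\lesssim\lambda\ell^2+K^3\calD\lesssim T^{3/2}\ell^{39/14}.
\]
Define $V$ by $V^4=T^{3/2}\ell^{53/14}$. Then $1\le V\le\ell$, because $T^{3/2}\le\ell^{1/6}\le\ell^{3/14}$. Proposition \ref{prop:velocity} yields $|u(t,x)|\lesssim V$, and therefore $U\lesssim V$. In terms of $X=TU$, this implies
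\[
X^4\lesssim T^{11/2}X^{53/14}\log^4(3+X).
\]
Since $4-\frac{53}{14}=\frac3{14}>\frac{11}{52}$, we deduce that $X^{11/52}\lesssim T^{11/2}$, which is \eqref{eq:claim}.

The velocity thus stays bounded on bounded time intervals, and $T^*=\infty$ by Proposition \ref{prop:lwp}. The bounds \eqref{eq:main} follow from \eqref{eq:claim} and Lemma \ref{lem:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness is Proposition \ref{prop:unique}. For existence, we may assume $A>0$. For $0<\varepsilon<1$, let $u_0^\varepsilon=\eta_\varepsilon*u_0$ and $\nu_\varepsilon=\max\{\nu,\varepsilon A\}$. Then $|u_0^\varepsilon|\le A$ and $|\bw_0^\varepsilon|\le A$.

We check that $|\bw_0^\varepsilon|\lesssim Ar$. From $|\bw_0|\le Ar$ we get $|\bw_0^\varepsilon|\le A(r+\varepsilon)$, which is enough where $r\ge\varepsilon$. Where $r<\varepsilon$, the same bound on $\bw_0$ gives $|\nabla\bw_0^\varepsilon|\lesssim A$, and $\bw_0^\varepsilon$ vanishes on the axis.

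By Proposition \ref{prop:global}, the mild solutions $u^\varepsilon$ with data $u_0^\varepsilon$ and viscosities $\nu_\varepsilon$ are global and satisfy \eqref{eq:main} uniformly in $\varepsilon$. On bounded time intervals, $u^\varepsilon$ is bounded in $L^\infty_tW^{1,4}_{\rm loc}$ by \eqref{eq:CZ}, and $\partial_tu^\varepsilon$ is bounded in $L^\infty_tW^{-1,4}_{\rm loc}$ by the equation. So a subsequence converges locally uniformly on $[0,\infty)\times\R^3$. The velocities are uniformly bounded and the second kernel in \eqref{eq:pressure} is integrable, so the pressure gradients converge in distributions. The limit is therefore a solution with datum $u_0$ and viscosity $\nu$. It inherits the symmetry and the bounds \eqref{eq:main}.
\end{proof}

\section{Global solutions for data with uniformly local energy}\label{sec:uloc}

It remains to show that viscosity brings any datum into the class of Theorem \ref{thm:main}. The next lemma is a quantitative form of the known interior regularity of swirl-free flows \cite{Kang}. It is proved by Moser iteration with a divergence-free drift, as in \cite{NU}.

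\begin{lem}\label{lem:smoothing}
Let $\nu=1$. For each $M>0$ there is $T_0\in(0,1]$ with the following property. If $u$ is a regular solution on $[0,T_0]$ and $\nrm{u_0}_{L^2_\ul}\le M$, then the cell energies with $K=1$ satisfy
\begin{equation}\label{eq:short}
E_j(t)\le E_j(0)+C(M)t^{1/4},\qquad0\le t\le T_0 .
\end{equation}
Moreover, for $0<t_0\le t\le T_0$,
\begin{equation}\label{eq:smoothing}
\nrm{u(t)}_{L^\infty}+\nrm{(1+r)\xi(t)}_{L^\infty}\le C(M,t_0).
\end{equation}
\end{lem}

\begin{proof}
We start with the usual local energy estimate \cite{LR}. Let
\[
H(t)=\sup_j\Big(\sup_{s\le t}E_j(s)+\int_0^t\!\!\int\theta_j|\nabla u|^2\,dx\,ds\Big),
\]
which is a continuous function of $t$. On a fixed ball, $\nrm u_{L^3}^3\lesssim\nrm u_{L^2}^{3/2}\nrm u_{H^1}^{3/2}$. So for $t\le1$, Proposition \ref{prop:cells} gives
\[
E_j(t)+2\int_0^t\!\!\int\theta_j|\nabla u|^2\le E_j(0)+CtH(t)+Ct^{1/4}H(t)^{3/2}.
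\]
By a continuity argument, $H(T_0)\lesssim M^2$ for some $T_0=T_0(M)$, and \eqref{eq:short} follows. By interpolation, $u$ is bounded in $L^{10/3}$ and $\omega$ is bounded in $L^2$ on $(0,T_0)\times B(x_0,8)$, uniformly in $x_0$. From now on, constants may depend on $M$ and $t_0$.

Fix $t_1\in[t_0,T_0]$ and a point $x_0$ at distance $r_0$ from the axis. We consider two cases: $r_0=0$ with $R=8$, and $r_0\ge4$ with $R=2$. The corresponding balls $B(x_0,R/2)$ cover $\R^3$. For $\frac12\le\sigma\le1$, set
\[
\calQ_\sigma=((1-\sigma)t_1,t_1]\times B(x_0,\sigma R).
\]
Given $\frac12\le\rho<\sigma\le1$, let $\varphi$ be a standard cutoff, radial about $x_0$, that equals $1$ on $\calQ_\rho$ and vanishes near the parabolic boundary of $\calQ_\sigma$. In both cases $|r^{-1}\partial_r\varphi|\lesssim|\nabla\varphi|$.

For $q\ge1$, the function $h=|\xi|^q$ is a nonnegative subsolution of \eqref{eq:xi}. We test with $\varphi^2h$ and integrate by parts. As in Lemma \ref{lem:moment}, the contribution from the axis has a good sign. We get
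\[
\sup_t\int\varphi^2h^2+\iint|\nabla(\varphi h)|^2\lesssim\frac1{(\sigma-\rho)^2}\iint_{\calQ_\sigma}(1+|u|)h^2\lesssim\frac1{(\sigma-\rho)^2}\nrm h_{L^{20/7}(\calQ_\sigma)}^2 ,
\]
with constants independent of $q$. By the Sobolev inequality, the left-hand side controls $\nrm h_{L^{10/3}(\calQ_\rho)}^2$. This raises the exponent of integrability by the factor $7/6$. Iterating with $q=(7/6)^k$ on shrinking cylinders, we obtain
\[
\sup_{\calQ_\rho}|\xi|\le\frac C{(\sigma-\rho)^7}\nrm\xi_{L^{20/7}(\calQ_\sigma)}\le\frac12\sup_{\calQ_\sigma}|\xi|+\frac C{(\sigma-\rho)^{40}}\Big(\iint_{\calQ_1}|\xi|^{1/2}\Big)^2 ,
\]
where the second step is interpolation and Young's inequality. Since $\xi$ is bounded, iteration along radii that increase geometrically to $1$ removes the first term on the right. Hence
\[
\sup_{\calQ_{1/2}}|\xi|\lesssim\Big(\iint_{\calQ_1}|\xi|^{1/2}\Big)^2\le\nrm\omega_{L^2(\calQ_1)}\Big(\iint_{\calQ_1}r^{-2/3}\Big)^{3/2}\lesssim\frac1{1+r_0}.
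\]
This is the bound on $\xi$ in \eqref{eq:smoothing}. It shows that $\omega(t_1)$ is bounded, and then \eqref{eq:BS3} with $\delta=1$ bounds $u(t_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
Suppose first that $u_0\in L^\infty$, and pick $t_1\in(0,T^*)$. By Proposition \ref{prop:lwp}, all derivatives of $u(t_1)$ are bounded. Since $\bw(t_1)$ vanishes on the axis, $\omega(t_1)/r$ is bounded too. Proposition \ref{prop:global}, applied from time $t_1$, shows that the mild solution is global and satisfies \eqref{eq:NSbound} with $t_0=0$.

Now let $u_0\in L^2_\ul$. By scaling we may assume $\nu=1$. The data $\eta_\varepsilon*u_0$ have bounded derivatives, are uniformly bounded in $L^2_\ul$, and converge to $u_0$ in $L^2_{\rm loc}$. By the previous paragraph, they generate global mild solutions $u^\varepsilon$. For $0<t_0\le T_0$, Lemma \ref{lem:smoothing} bounds $u^\varepsilon(t_0)$, $\omega^\varepsilon(t_0)$ and $\xi^\varepsilon(t_0)$ uniformly in $\varepsilon$. Proposition \ref{prop:global}, applied from time $t_0$, then gives \eqref{eq:NSbound} uniformly in $\varepsilon$. By Proposition \ref{prop:lwp}, a subsequence converges in $C^\infty_{\rm loc}((0,\infty)\times\R^3)$. The limit $u$ is axisymmetric without swirl, satisfies \eqref{eq:NSbound}, and solves \eqref{eq:NS} and \eqref{eq:pressure} for $t>0$.

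It remains to check the initial condition. By \eqref{eq:short}, the $u^\varepsilon$ are bounded in $L^\infty(0,T_0;L^2_\ul)$, and hence so is $u$. In view of \eqref{eq:NS} and \eqref{eq:pressure}, the functions $t\mapsto\int u^\varepsilon\cdot\Phi\,dx$ are uniformly Lipschitz on $[0,T_0]$ for each test field $\Phi$. So $u(t)\rightharpoonup u_0$ weakly in $L^2_{\rm loc}$ as $t\to0$. Passing to the limit in \eqref{eq:short} gives
\[
\limsup_{t\to0}\int\theta_j|u(t)|^2\,dx\le\int\theta_j|u_0|^2\,dx
\]
for every $j$, and so the convergence is strong.
\end{proof}

\end{document}
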